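\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A short proof of the tight lower bound on $|A+\lambda A|$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krachun and Petrov on the asymptotically smallest size of $A+\lambda A$ for an algebraic integer $\lambda$, and of $A+\T A$ for an integer matrix $\T$. Freiman's theorem is not needed: the pigeonhole principle finds a box inside $A-A$, and a telescoping sum over scales then transfers the continuous bound to $A$. The proof rests only on the Pl\"unnecke--Ruzsa and Brunn--Minkowski inequalities.
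\end{abstract}

\section{Introduction}

Given a finite set $A\subset\mathbb{C}$ and a number $\lambda\in\mathbb{C}$, write
\[
A+\lambda A:=\{a+\lambda b:\ a,b\in A\}.
\]
How small this set can be when $|A|$ is large depends on the arithmetic nature of $\lambda$.

For a fraction $\lambda=p/q$ in lowest terms the minimum is $(|p|+|q|)|A|-o(|A|)$ by a theorem of Bukh \cite{Bukh}, and Balog and Shakan \cite{BS} showed that the error is bounded. For transcendental $\lambda$ the minimum is $e^{\Theta(\sqrt{\log|A|})}|A|$. Here the construction is due to Konyagin and \L aba \cite{KL} and the matching lower bound to Conlon and Lim \cite{CL-tr}.

For algebraic $\lambda$ the answer was conjectured by Krachun and Petrov \cite{KP1}, who settled the case $\lambda=\sqrt2$ and the continuous analogue of the problem. It involves the following quantities.

\begin{definition}
For an irreducible polynomial $f(x)=c\prod_{i=1}^d(x-\lambda_i)\in\Z[x]$ with coprime coefficients put $H(f):=|c|\prod_{i=1}^d(1+|\lambda_i|)$.

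For $\T\in\End(\R^d)$ with complex eigenvalues $\lambda_1,\dots,\lambda_d$, listed with multiplicity, put $H(\T):=\prod_{i=1}^d(1+|\lambda_i|)$. If $\T(\Z^d)\subset\Z^d$, let $H^\circ(\T)$ be the least value of $H(g)$ over the monic irreducible factors $g\in\Z[x]$ of the characteristic polynomial of $\T$.
\end{definition}

Our purpose is to give a short proof of the two main results of \cite{KP2}.

\begin{theorem}[Krachun--Petrov]\label{thm:operator}
If $\T\in\End(\R^d)$ satisfies $\T(\Z^d)\subset\Z^d$, then
\[
\liminf_{|A|\to\infty,\ A\subset\R^d}\frac{|A+\T A|}{|A|}=H^\circ(\T).
\]
\end{theorem}

\begin{theorem}[Krachun--Petrov]\label{thm:number}
If $\lambda$ is an algebraic integer with conjugates $\lambda_1,\dots,\lambda_d$, then
\[
\liminf_{|A|\to\infty,\ A\subset\mathbb{C}}\frac{|A+\lambda A|}{|A|}=\prod_{i=1}^d(1+|\lambda_i|).
\]
\end{theorem}

The proof in \cite{KP2} places $A$ in a highly proper generalised progression by a strengthening of Freiman's theorem. It then studies the action of $\T$ on this progression in order to pass to dense subsets of a box, and regularises these subsets before applying the continuous inequality. Conlon and Lim \cite{CL-alg} extended the result to all algebraic numbers and to several dilates. They follow the same plan, with a version of Freiman's theorem over rings of integers. For irreducible integer matrices there are also bounds with a power-saving error, due to Conlon and Lim \cite{CL-lin} and Yan \cite{Yan1,Yan2}. Their leading constant is $(1+|\det\T|^{1/d})^d$, which is smaller than $H(\T)$ unless all eigenvalues have the same modulus.

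We do not describe the structure of $A$ at all. The new ingredient, Lemma \ref{lem:box}, is a lower bound for $|A+\T A|$ valid for \emph{every} finite set $A$, whose error term is a small multiple of $|A+Q|$ for a box $Q$ of fixed size. So there is no need for a progression \emph{containing} $A$. It is enough to have one box of fixed size \emph{contained} in $A-A$, and the pigeonhole principle supplies it.

Several ideas are borrowed. The upper bound, the passage from $\mathbb{C}$ to $\Q(\lambda)$ and the continuous inequality come from \cite{KP1}, and we include their proofs. Comparing local densities of $A$ and $A+\T A$ at a well-chosen scale is the idea of \cite[Section 4]{KP2}. The pigeonhole step is in the spirit of the argument of Croot, Ruzsa and Schoen \cite{CRS} for progressions in sumsets; see also \cite{HLTW}.

Section \ref{sec:prelim} contains the upper bound and the deduction of Theorem \ref{thm:number}. In Section \ref{sec:reduction} we derive the lower bound from Lemma \ref{lem:box}, and in Section \ref{sec:box} we prove that lemma, which completes the proof of both theorems. Section \ref{sec:general} is a supplement: the same argument with $p$-adic coordinates added gives the bound of Conlon and Lim for an arbitrary algebraic $\lambda$.

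\section{Preliminary remarks}\label{sec:prelim}

We write $\mu$ for Lebesgue measure in any dimension and $\|\T\|$ for the operator norm with respect to the maximum norm. For a monic $g\in\Z[x]$ of degree $m\geq 1$, let $\T_g\in\End(\R^m)$ be its companion matrix, that is, the integer matrix of multiplication by $x$ on $\R[x]/(g)$ in the basis $1,x,\dots,x^{m-1}$.

\begin{proposition}\label{prop:cyclic}
Let $\T$ be as in Theorem \ref{thm:operator} and let $t\in\R^d\setminus\{0\}$. Let $g\in\Q[x]$ be the monic polynomial of least degree $m$ with $g(\T)t=0$. Then $g$ divides the characteristic polynomial of $\T$, has integer coefficients, and satisfies $H(\T_g)\geq H^\circ(\T)$. The vectors $t,\T t,\dots,\T^{m-1}t$ form a basis over $\Q$ of the space $W:=\Q[\T]t$, and in this basis $\T$ acts on $W$ by the matrix $\T_g$.
\end{proposition}

\begin{proof}
The map $p\mapsto p(\T)t$ from $\Q[x]$ onto $W$ has kernel $(g)$, which gives the last assertion. This kernel contains the characteristic polynomial by the Cayley--Hamilton theorem, so $g\in\Z[x]$ by Gauss's lemma. Finally, $H(\T_g)$ is the product of the values of $H$ on the irreducible factors of $g$, and each of these is at least $H^\circ(\T)\geq1$.
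\end{proof}

We use this basis to identify $W$ with the subset $\Q^m$ of an auxiliary space $\R^m$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:operator}]
Let $g$ be a monic irreducible factor of the characteristic polynomial with $H(g)=H^\circ(\T)$, and let $m=\deg g$. The integer matrix $g(\T)$ is singular, so $g(\T)t=0$ for some non-zero $t\in\Q^d$. By Proposition \ref{prop:cyclic} it is enough to construct sets in $\Q^m$ for the operator $\T_g$.

The roots of $g$ are simple. Hence $\R^m$ is a direct sum of copies of $\R$ and $\mathbb{C}$, on each of which $\T_g$ is multiplication by a root $\lambda_i$. Let $\Omega$ be the product of the unit balls of these summands. Then $\Omega':=\Omega+\T_g\Omega$ is the product of the balls of radii $1+|\lambda_i|$, so $\mu(\Omega')=H(g)\mu(\Omega)$. For $A_n:=\Z^m\cap n\Omega$ we have $A_n+\T_gA_n\subset\Z^m\cap n\Omega'$. Counting lattice points in these convex bodies gives $|A_n+\T_gA_n|\leq(H(g)+o(1))|A_n|$ as $n\to\infty$.
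\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:number} given Theorem \ref{thm:operator}]
For a finite $A\subset\mathbb{C}$, a generic $\Q(\lambda)$-linear functional on the $\Q(\lambda)$-span of $A$ is injective on $A$. Replacing $A$ by its image does not increase $|A+\lambda A|$, so we may consider only subsets of $\Q(\lambda)$. The basis $1,\lambda,\dots,\lambda^{d-1}$ identifies this field with $\Q^d$ and multiplication by $\lambda$ with $\T_f$, where $f$ is the minimal polynomial of $\lambda$. As $H^\circ(\T_f)=H(f)$, Theorem \ref{thm:operator} gives the lower bound. The sets $A_n$ above have integer coordinates, so they give the upper bound.
\end{proof}

\section{Reduction to the case of a set having small sum with a box}\label{sec:reduction}

The lower bound will follow from the next inequality, in which neither $A$ nor $\T$ needs to be integral.

\begin{lemma}\label{lem:box}
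Let $\T\in\End(\R^d)$, let $M$ be a positive integer, and let $Q:=\{0,1,\dots,M^M-1\}^d$. Then every finite set $A\subset\R^d$ satisfies
\[
\Bigl(1+\frac{2\|\T\|}{M}\Bigr)^d\,|A+\T A|\geq H(\T)\Bigl(|A|-\frac{|A+Q|}{M}\Bigr).
\]
\end{lemma}

To use it we need coordinates in which $|A+Q|/|A|$ is bounded independently of $M$. We shall arrange that $Q\subset A-A$.

\subsection{Boxes in the difference set}

We use the following case of the Pl\"unnecke--Ruzsa inequality (see \cite[Corollary 6.29]{TV}, or \cite{Pet} for a short proof). For finite non-empty subsets $X,Y$ of an abelian group,
\begin{equation}\label{eq:PR}
|X+Y|\leq L|X|\quad\Longrightarrow\quad|Y+Y-Y|\leq L^3|X|.
\end{equation}
The first lemma is a standard consequence; compare \cite[Section 2.8]{TV} and \cite[Lemma 3.1]{Yan2}.

\begin{lemma}\label{lem:poly}
Let $\T\in\End(\R^d)$ be invertible, and let $A\subset\R^d$ be a finite non-empty set with $|A+\T A|\leq K|A|$. Then $|A+A-A|\leq K^3|A|$. Moreover, for each $p\in\Z[x]$ we have $|A+p(\T)A|\leq C_p|A|$, where $C_p$ depends only on $p$ and $K$.
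\end{lemma}

\begin{proof}
Taking $X=\T A$ and $Y=A$ in \eqref{eq:PR} proves the first claim, and hence the second for $p=1$. Suppose that the second claim holds for $p$ and $q$. To obtain it for $p-q$ and for $xp$, apply \eqref{eq:PR} with, respectively,
\begin{align*}
X&=A, & Y&=A\cup p(\T)A\cup q(\T)A, & L&=C_1+C_p+C_q,\\
X&=\T A, & Y&=A\cup\T p(\T)A, & L&=K+C_p.
\end{align*}
In both cases $|X|=|A|$ and the sumset to be bounded lies in a translate of $Y+Y-Y$. These two operations generate $\Z[x]$ from $1$.
\end{proof}

\begin{lemma}\label{lem:pigeonhole}
In the setting of Lemma \ref{lem:poly}, let $F\subset\Z[x]$ be finite and suppose that $|A|>\prod_{p\in F}C_p$. Then there is a non-zero $t\in A-A$ such that $p(\T)t\in A-A$ for all $p\in F$.
\end{lemma}

\begin{proof}
Consider the map
\[
A\times A^F\to\prod_{p\in F}\bigl(A+p(\T)A\bigr),\qquad
\bigl(b,(a_p)_{p\in F}\bigr)\mapsto\bigl(a_p+p(\T)b\bigr)_{p\in F}.
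\]
Its domain has $|A|^{|F|+1}$ elements and its target has fewer. So two distinct tuples $(b,(a_p))$ and $(b',(a'_p))$ have the same image, that is, $p(\T)(b-b')=a'_p-a_p$ for all $p\in F$. If $b=b'$, the tuples would coincide. Thus $t:=b-b'$ is as required.
\end{proof}

\subsection{Lemma \ref{lem:box} implies Theorem \ref{thm:operator}}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:operator} given Lemma \ref{lem:box}]
Put $K:=H^\circ(\T)$. If $\T$ is singular, then $K=1$ and there is nothing to prove. If $\T$ is invertible and has $-1$ as an eigenvalue, then $K\leq2$, and the elementary bound $|X+Y|\geq|X|+|Y|-1$ for finite non-empty $X,Y\subset\R^d$ suffices. So assume that $\T$ and $\Id+\T$ are invertible.

Let $C$ be the maximum of $\|\T_g\|$ over the finitely many non-constant monic divisors $g\in\Z[x]$ of the characteristic polynomial. Fix an integer $M\geq K^3$. We show that every sufficiently large finite $A\subset\R^d$ satisfies
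\begin{equation}\label{eq:goal}
\Bigl(1+\frac{2C}{M}\Bigr)^d|A+\T A|\geq K\Bigl(1-\frac{K^3}{M}\Bigr)|A|.
\end{equation}
The lower bound then follows by letting $M\to\infty$.

We may suppose that $|A+\T A|\leq K|A|$. Apply Lemma \ref{lem:pigeonhole} to the set $F$ of polynomials of degree less than $d$ with coefficients in $\{0,\dots,M^M-1\}$. For the resulting vector $t$, take $g$, $m$ and $W\cong\Q^m$ from Proposition \ref{prop:cyclic}. The box $Q:=\{0,\dots,M^M-1\}^m\subset W$ consists of vectors $p(\T)t$ with $p\in F$, so $Q\subset A-A$. By Lemma \ref{lem:poly},
\[
|A+Q|\leq|A+A-A|\leq K^3|A|.
\]

Write $A=\bigsqcup_i(x_i+A_i)$, where $A_i\subset W$ and the $x_i$ are distinct modulo $W$. The injective map $\Id+\T$ sends the finite-dimensional space $W$ onto itself, so the points $x_i+\T x_i$ are also distinct modulo $W$. Therefore
\[
|A+\T A|\geq\sum_i|A_i+\T A_i|,\qquad |A+Q|=\sum_i|A_i+Q|.
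\]
Applying Lemma \ref{lem:box} to $\T_g$ and each $A_i\subset\Q^m$, and summing over $i$, we get
\[
\Bigl(1+\frac{2C}{M}\Bigr)^d|A+\T A|\geq H(\T_g)\Bigl(|A|-\frac{|A+Q|}{M}\Bigr)\geq H(\T_g)\Bigl(1-\frac{K^3}{M}\Bigr)|A|.
\]
Since $H(\T_g)\geq K$, this proves \eqref{eq:goal}.
\end{proof}

\section{The case of a set having small sum with a box}\label{sec:box}

It remains to prove Lemma \ref{lem:box}. We start with a functional form of the continuous inequality \cite[Theorem 2]{KP1}, close to \cite[Lemma 4.1]{KP2}, and prove it by the slicing argument of \cite{KP1}. We need the Brunn--Minkowski inequality \cite{Gar} in dimensions $e=1,2$: if $X,Y,Z\subset\R^e$ are non-empty Borel sets and $X+Y\subset Z$, then $\mu(Z)^{1/e}\geq\mu(X)^{1/e}+\mu(Y)^{1/e}$.

\begin{lemma}\label{lem:continuous}
Let $\T\in\End(\R^d)$, and let $\phi,\psi\colon\R^d\to[0,\infty]$ be Borel functions with $\psi(x+\T y)\geq\min(\phi(x),\phi(y))$ for all $x,y$. Then
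\[
\int\psi\,d\mu\geq H(\T)\int\phi\,d\mu.
\]
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being trivial. For $s>0$ the sets $U:=\{\phi>s\}$ and $Z:=\{\psi>s\}$ satisfy $U+\T U\subset Z$. It is enough to show that $\mu(Z)\geq H(\T)\mu(U)$ and then integrate over $s$.

A real eigenvalue, or a pair of non-real conjugate eigenvalues, of modulus $\rho$ gives an invariant subspace of dimension $e=1$ or $e=2$, respectively. So in suitable coordinates $\R^d=\R^e\times\R^{d-e}$ we have $\T(u,x)=(\T_1u+\mathcal{S}x,\ \T_2x)$, where
\[
|\det\T_1|=\rho^e,\qquad H(\T)=(1+\rho)^eH(\T_2).
\]
Let $U_x,Z_x\subset\R^e$ denote the sections of $U,Z$ over $x\in\R^{d-e}$. The section $Z_{x+\T_2y}$ contains a translate of $U_x+\T_1U_y$, so the Brunn--Minkowski inequality gives
\[
\mu(Z_{x+\T_2y})\geq(1+\rho)^e\min\bigl(\mu(U_x),\mu(U_y)\bigr).
\]
(This is trivial if $U_x$ or $U_y$ is empty.) Apply the induction hypothesis to $\T_2$ and the functions $x\mapsto(1+\rho)^e\mu(U_x)$ and $x\mapsto\mu(Z_x)$. By Fubini's theorem the result is $\mu(Z)\geq H(\T)\mu(U)$.
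\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
For $j\geq0$ put
\[
Q_j:=\{0,\dots,M^j-1\}^d,\qquad B_j:=[0,M^j)^d,
\]
and let $D_j$ be the cube $\bigl[-\|\T\|M^j,\ M^{j+1}+\|\T\|M^j\bigr]^d$. Then
\begin{equation}\label{eq:scales}
Q_j\subset Q_{j+1},\qquad B_j=Q_j+B_0,\qquad B_{j+1}+\T B_j\subset D_j.
\end{equation}
Fix $j$ and consider the local counting functions
\[
\phi(x):=|A\cap(x-B_{j+1})|\cdot\mathbf{1}_{A+B_j}(x),\qquad
\psi(z):=|(A+\T A)\cap(z-D_j)|.
\]
They satisfy the hypothesis of Lemma \ref{lem:continuous}. Indeed, if $\phi(y)>0$, then $y\in b+B_j$ for some $b\in A$. By \eqref{eq:scales}, the translation $a\mapsto a+\T b$ sends $A\cap(x-B_{j+1})$ into $(A+\T A)\cap(x+\T y-D_j)$, so $\psi(x+\T y)\geq\phi(x)$.

The two integrals are
\[
\int\psi\,d\mu=\mu(D_j)\,|A+\T A|,\qquad
\int\phi\,d\mu=\int_{B_{j+1}}\bigl|\{a\in A:\ a+v\in A+B_j\}\bigr|\,d\mu(v).
\]
Given $v\in B_{j+1}$, write $v=q+u$ with $q\in Q_{j+1}$ and $u\in B_0$. If $a\in A$ and $a+v\notin A+B_j$, then $a+q$ lies in $(A+Q_{j+1})\setminus(A+Q_j)$. This can happen for at most $|A+Q_{j+1}|-|A+Q_j|$ elements $a$. Hence Lemma \ref{lem:continuous} gives
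\begin{equation}\label{eq:one-scale}
\frac{\mu(D_j)}{\mu(B_{j+1})}\,|A+\T A|\geq H(\T)\bigl(|A|-|A+Q_{j+1}|+|A+Q_j|\bigr).
\end{equation}
The ratio on the left equals $(1+2\|\T\|/M)^d$ for every $j$. Average \eqref{eq:one-scale} over $j=0,\dots,M-1$. The right-hand side telescopes, and since $Q_M=Q$ the lemma follows.
\end{proof}

Theorems \ref{thm:operator} and \ref{thm:number} are now proved.

\section{The case of an arbitrary algebraic number}\label{sec:general}

When $\lambda$ is not an algebraic integer, the sharp constant also contains the leading coefficient of its minimal polynomial. Conlon and Lim \cite{CL-alg} obtain this factor by studying densities relative to flags of lattices. In the present argument it comes from the Haar measure on $p$-adic coordinates.

\begin{theorem}[Conlon--Lim]\label{thm:general}
Let $\lambda$ be an algebraic number with minimal polynomial $f\in\Z[x]$, taken with coprime coefficients. Then $|A+\lambda A|\geq H(f)|A|-o(|A|)$ for finite $A\subset\mathbb{C}$.
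\end{theorem}

\begin{proof}
Let $f$ have degree $d$ and leading coefficient $c>0$. By Theorem \ref{thm:number} we may assume that $c\geq2$. As in Section \ref{sec:prelim}, we may take $A\subset\Q(\lambda)=\Q^d$. Multiplication by $\lambda$ is then an invertible matrix $\T$ such that $c\T$ is integral and $H(f)=cH(\T)$. Embed $\Q^d$ diagonally in the group
\[
G:=\R^d\times\prod_{p\mid c}\Q_p^d,
\]
where $p$ runs over primes, and let $\T$ act on every factor. Put $\Lambda:=\prod_{p\mid c}\Z_p^d$, and normalise the Haar measure $\mu$ on $G$ so that $B_0:=[0,1)^d\times\Lambda$ has measure $1$.

\medskip
\textbf{Step 1:} Lemma \ref{lem:continuous} holds on $G$ with the constant $H(f)$.

The space $\Q_p^d=\Q_p[x]/(f)$ is the product of the $\T$-invariant spaces $E_h:=\Q_p[x]/(h)$, over the monic irreducible factors $h$ of $f$ in $\Q_p[x]$. On $E_h$ the map $\T$ multiplies Haar measure by $\delta_h:=|h(0)|_p$. All roots of a given $h$ in $\overline{\Q}_p$ have the same absolute value, so
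\[
\prod_h\max(1,\delta_h)=\prod_{\theta\in\overline{\Q}_p:\ f(\theta)=0}\max(1,|\theta|_p)=|c|_p^{-1}.
\]
The last equality is Gauss's lemma for the primitive polynomial $f$.

If $X,Y\subset E_h$ are non-empty Borel sets, then $X+\T Y$ contains translates of both $X$ and $\T Y$. So any Borel set containing it has measure at least $\max(1,\delta_h)$ times the smaller of the measures of $X$ and $Y$. With this in place of the Brunn--Minkowski inequality, the induction step of Lemma \ref{lem:continuous} removes the factors $E_h$ one at a time until only $\R^d$ is left. The resulting constant is $H(\T)\prod_{p\mid c}|c|_p^{-1}=H(f)$.

\medskip
\textbf{Step 2:} We prove the analogue of Lemma \ref{lem:box}.

Fix a positive integer $M$ and put
\begin{gather*}
Q_j:=c^{-j}\cdot\{0,\dots,(cM)^j-1\}^d\subset\Q^d,\qquad B_j:=Q_j+B_0\subset G,\\
D_j:=\bigl[-2\|\T\|M^j,\ M^{j+1}+1+2\|\T\|M^j\bigr]^d\times c^{-j-1}\Lambda.
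\end{gather*}
Since $B_j\subset[0,M^j+1)^d\times c^{-j}\Lambda$ and $\T\Lambda\subset c^{-1}\Lambda$, these sets satisfy \eqref{eq:scales}. If $q,q'\in Q_j$ and $q-q'\in B_0-B_0$, then the coordinates of $q-q'$ are integers in $(-1,1)$, so $q=q'$. Hence $\mu(B_j)=|Q_j|=(cM)^{jd}$, and
\[
\frac{\mu(D_j)}{\mu(B_{j+1})}\leq\Bigl(1+\frac{4\|\T\|+1}{M}\Bigr)^d.
\]
The proof of \eqref{eq:one-scale} used only \eqref{eq:scales} and Lemma \ref{lem:continuous}. So by Step 1 it applies in $G$ with $H(f)$ in place of $H(\T)$, and averaging over $j=0,\dots,M-1$ gives
\begin{equation}\label{eq:general}
\Bigl(1+\frac{4\|\T\|+1}{M}\Bigr)^d|A+\lambda A|\geq H(f)\Bigl(|A|-\frac{|A+Q_M|}{M}\Bigr).
\end{equation}

\medskip
\textbf{Step 3:} We bound the error term.

We may assume that $|A+\lambda A|\leq H(f)|A|$. The set $c^MQ_M$ is a finite subset of $\Z[\lambda]$. So if $|A|$ is large in terms of $M$ and $f$, Lemma \ref{lem:pigeonhole} gives a non-zero $t\in\Q(\lambda)$ with $tc^MQ_M\subset A-A$. Dividing $A$ by $tc^M$ changes neither $|A|$ nor $|A+\lambda A|$, so we may assume that $Q_M\subset A-A$. Then $|A+Q_M|\leq H(f)^3|A|$ by Lemma \ref{lem:poly}. Since $M$ is arbitrary, the theorem follows from \eqref{eq:general}.
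\end{proof}

\end{document}
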